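\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\BB}{{\mathbb B}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Corona theorems on algebraic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Contents}
{\it
Introduction

Part I. Multipliers and polynomial ideals
\begin{enumerate}
\item[1.] Multipliers and Carleson measures
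\item[2.] Polynomials vanishing on a variety
\item[3.] Division with remainder
\end{enumerate}

Part II. Corona theorems and applications
\begin{enumerate}
\item[4.] Constrained corona theorem
\item[5.] Cones, transversal varieties, and curves
\item[6.] Joint spectrum and spectral radius
\end{enumerate}

References
}

\section*{Introduction}

The model for commuting operators $T_1,\ldots,T_n$ with $\|\sum T_iT_i^*\|\le1$ acts on the symmetric Fock space, or Drury--Arveson space, $H^2_n$. This is the Hilbert space on the unit ball $\BB_n\subset\CC^n$ with reproducing kernel
$$
k_w(z)=\frac1{1-\ip zw}.
$$
Its multiplier algebra $W_n^\infty$ takes the place of the algebra $H^\infty$ of the disc \cite{Arv}.

When the operators satisfy polynomial equations, the model is smaller. Let $I$ be a proper ideal of $\CC[z_1,\ldots,z_n]$, let $Z\subset\CC^n$ be its zero set, and put $V:=Z\cap\BB_n$. Denote by $\cM_I$ the closure of $I$ in $H^2_n$ and by $\cN_I$ its orthogonal complement. The compressions
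$$
f(B):=P_{\cN_I}M_f|\cN_I,\qquad f\in W_n^\infty,
$$
form a commutative Banach algebra $W_I^\infty$ (see \cite{AP}, \cite{DRS}), and evaluation at a point of $V$ is a character of it.

In \cite[Section 3]{Po}, Popescu described the joint spectrum of a tuple in $W_n^\infty$ by an operator inequality, and showed that it contains the closure of the range. In \cite[Section 6]{Po}, he bounded the joint operator radii of $f(T)$, for constrained row contractions $T$, by those of $f(B)$. To compute the spectrum and the spectral radius of $f(B)$, one has to solve the {\it corona problem}: is $V$ dense in the maximal ideal space of $W_I^\infty$?

For $I=0$ the answer is yes. This is Carleson's theorem \cite{Ca} if $n=1$, and the theorem of Costea, Sawyer, and Wick \cite{CSW} in general. (By contrast, a recent preprint of Pan, Wang, and Yu \cite{PWY} gives counterexamples for $H^\infty(\BB_n)$, $n\ge2$.) The corona theorem does not pass to quotient algebras. It fails for suitable quotients of $H^\infty$ of the disc \cite{GMN}, and for other multiplier algebras of complete Pick spaces \cite{AHMR}. Nor can one just adjoin generators of $I$ to the data, because they are small at many points which are far from $V$ in the hyperbolic metric. Apart from cases which reduce directly to a ball, the positive results known to us concern finite Riemann surfaces crossing the sphere transversally, where the multipliers are the bounded holomorphic functions (\cite{APV}, \cite{ARS}, \cite{KMS}).

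We solve the problem for varieties of any dimension and with any singularities, provided that they are homogeneous or cross the sphere transversally, and for all algebraic curves. A {\it column} is a holomorphic function $F$ on $\BB_n$, with values in a separable Hilbert space $\cE$, which multiplies $H^2_n$ into $H^2_n\otimes\cE$. We write $\|F\|_M$ for the multiplier norm and $F_j$ for the entries in an orthonormal basis. We call $Z$ {\it transversal} if there is $c>0$ such that every $x\in Z$ with $\bigl||x|-1\bigr|<c$ lies on a complex submanifold of $Z$ having a unit tangent vector $e$ at $x$ with $|\ip ex|\ge c$.

\begin{main}
Assume one of the following:
\begin{enumerate}
\item[(a)] $I$ is homogeneous;
\item[(b)] $Z$ is transversal;
\item[(c)] $\dim Z\le1$.
\end{enumerate}
Then for each $\eta>0$ there is $C>0$ with the following property. If $f$ is a column such that
$$
\|f\|_M\le1\quad\text{ and }\quad\sum_j|f_j(\lambda)|^2\ge\eta^2\ \text{ for all }\lambda\in V,
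$$
then there is a column $g$ with $\|g\|_M\le C$ and $1-\sum_jf_jg_j\in\cM_I$. In particular, $V$ is dense in the maximal ideal space of $W_I^\infty$. If $I$ is homogeneous and radical, then $C$ depends only on $n$, $\eta$, and the degree of $Z$.
\end{main}

Every algebraic variety is transversal to all but finitely many spheres about the origin, and every polynomial ideal in two variables satisfies (a) or (c). Some hypothesis is needed, since the conclusion fails for a principal ideal in four variables. We leave open the case of two-dimensional varieties which are not transversal.

Part I is devoted to constructing multipliers in $\cM_I$. In Section 1, we write a multiplier $f$ as an integral of elementary bumps, and show that the places where $f$ varies appreciably carry a Carleson measure. In Section 2, we attach to each point $w\notin Z$ a polynomial of $I$ which is close to $1$ on the largest scale that the distance from $w$ to $Z$ allows. In Section 3, we multiply each bump by its polynomial. The result is a multiplier $h\in\cM_I$ such that
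$$
f(z)-h(z)=f(v(z))+\text{ error}.
$$
Here $v(z)$ is the point of the radius through $z$ whose depth matches the distance from $z$ to $Z$, and the error is controlled by the variation of $f$ near $v(z)$. A second column in $\cM_I$ is large wherever the error is not small.

In Part II, we adjoin these two columns to the data. In Section 4, this gives corona data on the whole ball, to which the theorem of \cite{CSW} applies. The outcome is a corona theorem for every polynomial ideal, involving an exceptional set. In Section 5, we show that this set can be ignored under (a), (b), or (c). In Section 6, we deduce the formulas
$$
\sigma(f(B))=\overline{f(V)}\quad\text{ and }\quad r(f(B))=\sup_{\lambda\in V}\|f(\lambda)\|,
$$
and give the examples which limit the Main Theorem.

The theorem of \cite{CSW} is used, not reproved. Lemma \ref{crit} is a vector-valued form of a criterion of Ortega and F\`abrega \cite{OF}. The use of $\mathrm{Re}\,k_w$ to test Carleson measures comes from Arcozzi, Rochberg, and Sawyer \cite{ARS}. The principle that a bounded function varies appreciably only on a sparse set goes back to Carleson and Hoffman (\cite{Ca}, \cite{Ho}). Equations obtained from linear projections were used for \L ojasiewicz inequalities in \cite{JKS}, and compact families of varieties appear in recent work on essential normality \cite{DFT}.

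\section*{Part I. Multipliers and polynomial ideals}

\section{Multipliers and Carleson measures}

This section contains the function theory that we need. For $z,w\in\BB_n$, set
$$
\ell(z):=1-|z|^2,\qquad \delta(z,w):=|1-\ip zw|,\qquad
\omega(z,w):=\frac{\ell(z)\ell(w)}{\delta(z,w)^2}=1-|\varphi_w(z)|^2,
$$
where $\varphi_w$ is the involution of $\BB_n$ exchanging $0$ and $w$. Let $d\tau:=\ell^{-n-1}d\mathrm{vol}$ be the invariant measure. We write $A\lesssim A'$ if $A\le CA'$ for some constant $C$, and $A\asymp A'$ if also $A'\lesssim A$.

We recall some facts from \cite{Ru}. The function $\delta^{1/2}$ satisfies the triangle inequality, and
\begin{equation}\label{basic}
\ell(z)+\ell(w)+|z-w|^2=2\,\mathrm{Re}\,(1-\ip zw)\le2\delta(z,w).
\end{equation}
Hence $\ell(z)\le4\ell(w)/\omega(z,w)$. A lower bound for $\omega(z,w)$ is the same as an upper bound for the hyperbolic distance, and it implies $\ell(z)\asymp\ell(w)\asymp\delta(z,w)$. If $p>n$, then $\int\omega(z,w)^p\,d\tau(w)$ is a finite constant, and \cite[Proposition 1.4.10]{Ru} in polar coordinates gives
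\begin{equation}\label{layer}
\int_{\BB_n}\phi(\ell(w))\left(\frac{\ell(w)}{\delta(z,w)}\right)^pd\tau(w)\lesssim\int_0^1\phi(u)\,\frac{du}u
\end{equation}
for all $z\in\BB_n$ and all measurable $\phi\ge0$.

A positive measure $\mu$ on $\BB_n$ is a {\it Carleson measure} if $\int|h|^2d\mu\le C\|h\|^2$ for $h\in H^2_n$. The least such $C$ is denoted by $\|\mu\|_C$. Let $R:=\sum z_j\partial_j$, and fix $N:=n+4$.

\begin{lemma}\label{crit}
Let $F:\BB_n\to\cE$ be bounded and holomorphic, and put $d\mu_j:=\|R^jF\|^2\ell^{2N+1}d\tau$. Then
\begin{enumerate}
\item[(i)] $\|\mu_j\|_C\lesssim\|F\|_M^2$ for $0\le j\le N$;
\item[(ii)] $\|F\|_M^2\lesssim\|F\|_\infty^2+\|\mu_N\|_C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cL$ be the space of holomorphic functions in $L^2(\ell^{2N+1}d\tau)$, and let $\Lambda:=1+R$. Comparing the norms of monomials, we have
\begin{equation}\label{norm}
\|h\|_{H^2_n}^2\asymp\|\Lambda^Nh\|_\cL^2\asymp|h(0)|^2+\|R^Nh\|^2_\cL.
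\end{equation}
The operator $X:\cL\to\cL\otimes\cE$ of multiplication by $F$ has norm at most $\|F\|_\infty$. It has a block $X_{mm'}$ from degree $m'$ to degree $m$ only when $m\ge m'$. For such a triangular block matrix $Y$ and a function $\psi$ on $[0,\infty)$, let $\psi\circ Y$ have the blocks $\psi(x)Y_{mm'}$, where $x=\log\frac{m+1}{m'+1}$.

For real $y$, we have $e^{iyx}\circ Y=\Lambda^{iy}Y\Lambda^{-iy}$. By Fourier inversion, $\|\psi\circ Y\|\lesssim\|Y\|$ whenever $\psi$ is a constant plus the restriction of a Schwartz function. This applies to
$$
(e^x-1)^je^{-Nx}\quad(0\le j\le N)\qquad\text{and}\qquad\frac{e^{Nx}}{1+(e^x-1)^N}.
$$
Now $Y:=\Lambda^NX\Lambda^{-N}=e^{Nx}\circ X$ and $Y_j:=M_{R^jF}\Lambda^{-j}=(e^x-1)^j\circ X$. Therefore $\|Y_j\|\lesssim\|Y\|\lesssim\|X+Y_N\|$. By \eqref{norm}, $\|Y\|\asymp\|F\|_M$ and $\|Y_j\Lambda^{j-N}\|^2\asymp\|\mu_j\|_C$, and both assertions follow.
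\end{proof}

\begin{lemma}\label{stable}
If $\mu$ is a Carleson measure, then so is
$$
d\tilde\mu(z):=\left(\int\omega(z,w)^{n+3}d\mu(w)\right)d\tau(z),
$$
and $\|\tilde\mu\|_C\lesssim\|\mu\|_C$.
\end{lemma}

\begin{proof}
Fix $\xi\in\BB_n$ and put $\Phi(w):=\varphi_w(\xi)$, so that $\omega(w,\Phi(w))=\ell(\xi)$. The kernel $\mathrm{Re}\,k_w(w')$ is positive and pluriharmonic in each variable. Harnack's inequality, applied twice, gives
$$
\mathrm{Re}\,k_{\Phi(w)}(\Phi(w'))\le16\,\ell(\xi)^{-2}\,\mathrm{Re}\,k_w(w').
$$
If $\psi$ is real, bounded, and compactly supported, we obtain
$$
\left\|\int\psi(w)k_{\Phi(w)}\,d\mu\right\|^2\le\frac{16}{\ell(\xi)^2}\left\|\int|\psi(w)|k_w\,d\mu\right\|^2\le\frac{16\|\mu\|_C}{\ell(\xi)^2}\|\psi\|^2_{L^2(\mu)}.
$$
Splitting a complex $\psi$ into real and imaginary parts and using duality, we get $\int|h\circ\Phi|^2d\mu\lesssim\ell(\xi)^{-2}\|\mu\|_C\|h\|^2$. Since $\tau$ is invariant,
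$$
\int|h|^2d\tilde\mu=\iint|h(\varphi_w(\xi))|^2\ell(\xi)^{n+3}\,d\mu(w)\,d\tau(\xi)\lesssim\|\mu\|_C\|h\|^2 .\qedhere
$$
\end{proof}

For $X\subset\BB_n$ and $T>1$, let $X_T$ be the set of $w$ such that $\omega(w,x)>1/T$ for some $x\in X$. We call $X$ {\it thin} if the restriction of $\ell\,d\tau$ to $X_T$ is a Carleson measure for every $T$. The norms of these measures are the {\it thinness constants} of $X$. Relatively compact sets are thin, and so are subsets and finite unions of thin sets.

Fix an integer $s>n$, and define the bumps
$$
a_w(z):=\left(\frac{\ell(w)}{1-\ip zw}\right)^s.
$$

\begin{proposition}\label{rep}
Let $f$ be a column with $\|f\|_M\le1$. There is a continuous function $b:\BB_n\to\cE$ with the following properties, the constants depending only on $n$, $s$, and $\epsilon$:
\begin{enumerate}
\item[(i)] $f(z)=\int b(w)a_w(z)\,d\tau(w)$ for $z\in\BB_n$;
\item[(ii)] $\|b\|_\infty\lesssim1$, and $d\mu_b:=\|b\|^2\ell\,d\tau$ satisfies $\|\mu_b\|_C\lesssim1$;
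\item[(iii)] if $b^*(v):=\sup_w\|b(w)\|\,\omega(v,w)^{1/4}$, then $\{b^*>\epsilon\}$ is thin for each $\epsilon>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cD:=\prod_{j=0}^{N-1}(R+s+j)/(s+j)$. This operator is injective, and it maps $(1-\ip zw)^{-s}$ to $(1-\ip zw)^{-s-N}$. Put $b:=c\,\ell^N\cD f$, where $c$ makes $c\,\ell^{s+N}d\tau$ a probability measure. Cauchy's estimates and Lemma \ref{crit}(i) give (ii). If we apply $\cD$ to both sides of (i), we obtain the weighted Bergman reproducing formula for $\cD f$ (see \cite[Section 7.1]{Ru}). This proves (i).

Suppose that $z\in\{b^*>\epsilon\}_T$. Since $b$ is bounded, $z$ is at a bounded hyperbolic distance from a point $w_0$ with $\|b(w_0)\|>\epsilon$. The sub-mean value inequality for $\cD f$ near $w_0$ shows that
$$
\ell(z)\le C(\epsilon,T)\int\omega(z,w)^{n+3}d\mu_b(w).
$$
Now (iii) follows from Lemma \ref{stable}.
\end{proof}

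\section{Polynomials vanishing on a variety}

We show here that $I$ contains polynomials of bounded degree which separate a point from $Z$ at the correct scale. From now on $I\ne0$, the other case being the theorem of \cite{CSW}. Let $\deg Z$ be the sum of the degrees of the irreducible components of $Z$, and fix an integer $\nu$ with $(\sqrt I)^\nu\subset I$.

\begin{lemma}\label{chow}
Let $Y\subset\CC^n$ be an algebraic set which does not meet $\BB_n$. There is a polynomial $q$ vanishing on $Y$, with $q(0)=1$, whose degree and coefficients are bounded in terms of $n$ and $\deg Y$ only.
\end{lemma}

\begin{proof}
By taking products, we may assume that $Y$ is irreducible, of dimension $m$ and degree $d$. We use the Chow form $F(\xi_0,\ldots,\xi_m)$ of an effective $m$-cycle of degree $d$ in projective space \cite[Chapters 3 and 4]{GKZ}. It has degree $d$ in each hyperplane $\xi_i$, and it vanishes exactly when the $\xi_i$ have a common point on the cycle.

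The Chow forms of norm one make up a compact set. Those whose cycles miss $\BB_n$ make up a closed subset $K$. Indeed, if $\xi_1,\ldots,\xi_m$ cut the cycle in a finite set, then the linear factors of $F(\cdot,\xi_1,\ldots,\xi_m)$ are the points of intersection, and these vary continuously with $F$.

No $F\in K$ vanishes on all tuples of hyperplanes through the origin. By compactness, there is $c>0$ such that each $F\in K$ satisfies $|F(\lambda_0,\ldots,\lambda_m)|\ge c$ for some linear forms $\lambda_i$ on $\CC^n$ of norm at most one. Take for $F$ the form of the closure of $Y$, identify affine functions with hyperplanes, and set
$$
q(z):=F\bigl(\lambda_0-\lambda_0(z),\ldots,\lambda_m-\lambda_m(z)\bigr)\big/F(\lambda_0,\ldots,\lambda_m).
$$
The hyperplanes in the numerator pass through $z$, so $q$ vanishes on $Y$. Its degree is at most $d(m+1)$, and its coefficients are bounded.
\end{proof}

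To measure the distance to points which may lie outside the ball, we use
$$
\varrho(z,x):=|\ip{x-z}z|+|x-z|^2,\qquad z,x\in\CC^n.
$$
The identity $\ip{x-z}z=\ip{x-y}y+\ip{x-y}{z-y}+\ip{y-z}z$ shows that
\begin{equation}\label{quasi}
\varrho(z,x)\le3\varrho(z,y)+3\varrho(y,x),\qquad\varrho(x,z)\le2\varrho(z,x).
\end{equation}
For $z,w\in\BB_n$, relation \eqref{basic} gives
\begin{equation}\label{compare}
\varrho(z,w)\le5\delta(z,w),\qquad\delta(z,w)\le\ell(z)+\varrho(z,w).
\end{equation}
Let $d(w):=\min_{x\in Z}\varrho(w,x)$. When $d(w)>0$, define a Hermitian norm on $\CC^n$ by
$$
\|y\|_w^2:=\frac{|\ip yw|^2}{d(w)^2}+\frac{|y|^2}{d(w)}.
$$

\begin{corollary}\label{poly}
There are $D\ge1$ and $C_0$, depending only on $n$, $\deg Z$, and $\nu$, and a Borel family of polynomials $q_w\in I$, $w\in\BB_n\setminus Z$, of degree at most $D$, such that $q_w(w)=1$ and
\begin{equation}\label{lip}
|q_w(z)-q_w(x)|\le C_0\|z-x\|_w\bigl(1+\|z-w\|_w+\|x-w\|_w\bigr)^{D-1},\qquad z,x\in\CC^n.
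\end{equation}
\end{corollary}

\begin{proof}
On the ellipsoid $\|x-w\|_w<1/2$ we have $\varrho(w,x)<d(w)$, so this ellipsoid misses $Z$. Map it affinely onto $\BB_n$, apply Lemma \ref{chow} to the image of $Z$, and take the $\nu$-th power. For each $w$, the admissible polynomials form a compact convex set, and these sets have a closed graph. Choosing the element whose coefficient vector has the least Euclidean norm gives a Borel family.
\end{proof}

\section{Division with remainder}

In this section we construct the two auxiliary columns. Fix $0<\kappa\le1/36$, and take $s:=2D+n+4$. Constants may depend on $n$, $\deg Z$, $\nu$, and $\kappa$; a subscript records further dependence. Put
$$
\Omega:=\{w\in\BB_n:\ d(w)\ge\kappa\,\ell(w)\},\qquad
p_w:=\begin{cases}a_wq_w&\text{if }w\in\Omega,\\0&\text{otherwise.}\end{cases}
$$
Since $a_w$ is a multiplier, $p_w\in\cM_I$. For $z\in\BB_n$, define
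$$
t(z):=\min\{1,\ \ell(z)+d(z)\},\qquad v(z):=\sqrt{1-t(z)}\;z .
$$
With $t=t(z)$ and $v=v(z)$, we have
\begin{equation}\label{v}
t\le\ell(v)\le2t,\qquad\delta(z,v)\le2t,\qquad t(v)\le10\,\ell(v).
\end{equation}
The last inequality is trivial if $t=1$. Otherwise, $d(v)\le3\varrho(v,z)+3d(z)\le9t$.

Throughout this section, given $z,w\in\BB_n$, we abbreviate
$$
t:=t(z),\qquad u:=\ell(w),\qquad\delta:=\delta(z,w),\qquad m:=\min\{t/u,\,u/t\}.
$$
Recall that $u\le2\delta\le4$ and $\ell(z)\le2\delta$.

\begin{lemma}\label{point}
The following estimates hold:
\begin{enumerate}
\item[(i)] $|p_w(z)|\lesssim(u/\delta)^{s-D}$ and $\ell(z)^N|R^Np_w(z)|\lesssim\omega(z,w)^{n+4}$;
\item[(ii)] if $t\le T\delta$, then $|p_w(z)|\lesssim_Tm^{1/2}(u/\delta)^{n+2}$;
\item[(iii)] if $y\in\BB_n$ and $\omega(v(z),y)\ge1/T$, then
$$
|a_w(z)-p_w(z)-a_w(y)|\lesssim_Tm^{1/2}(u/\delta)^{n+2}.
$$
\end{enumerate}
\end{lemma}

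\begin{proof}
(i) Let $w\in\Omega$. By \eqref{compare}, $\|z-w\|_w\lesssim\delta/u$, so \eqref{lip} gives $|q_w|\lesssim(\delta/u)^D$ on the Euclidean ball of radius $u$ about $z$. Cauchy's estimates and the bound on the degree yield
$$
|R^jq_w(z)|\lesssim u^{-\min\{j,D\}}(\delta/u)^D\lesssim\delta^{-j}(\delta/u)^{2D},\qquad 0\le j\le N.
$$
Also $|R^ja_w(z)|\lesssim\delta^{-j}(u/\delta)^s$. Leibniz's rule finishes the proof, because $N=s-2D=n+4$.

(ii) If $u\le t$, then $u/\delta\le Tu/t$, and (i) suffices. Assume that $u>t$ and $w\in\Omega$. Then $t<1$, so there is $x\in Z$ with $\varrho(z,x)\le t$. We have $|z-x|\le t^{1/2}$ and
$$
|\ip{z-x}w|\le|\ip{z-x}z|+|z-x||w-z|\lesssim(t\delta)^{1/2}.
$$
Hence $\|z-x\|_w\lesssim(t/u)^{1/2}(\delta/u)^{1/2}$. Since $q_w(x)=0$, inequality \eqref{lip} gives $|q_w(z)|\lesssim(t/u)^{1/2}(\delta/u)^D$, which proves (ii).

(iii) By \eqref{v}, $\ell(y)\asymp t$ and $\delta(z,y)\lesssim t$. As $\ell(y)\le2\delta(y,w)$, the triangle inequality gives $\delta\lesssim\delta(y,w)$.

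Suppose first that $u>t$. As in (ii), $|\ip{z-y}w|\lesssim(t\delta)^{1/2}$. Therefore
$$
|a_w(z)-a_w(y)|\lesssim u^s\delta^{-s-1}(t\delta)^{1/2}\lesssim m^{1/2}(u/\delta)^s,
$$
and the term $p_w(z)$ is covered by (ii).

Suppose now that $u\le t$. Since $\delta(y,w)\gtrsim t$, we have $|a_w(y)|\lesssim m(u/\delta)^{s-1}$. If $\delta\ge t/100$, then the same bound holds for $a_w(z)$, and (ii) applies to $p_w(z)$. If $\delta<t/100$, then $d(z)\ge t-2\delta$, and \eqref{quasi} and \eqref{compare} give
$$
d(w)\ge\tfrac13(t-2\delta)-5\delta\ge t/4\ge u.
$$
Thus $w\in\Omega$ and $\|z-w\|_w\lesssim(\delta/t)^{1/2}$. By \eqref{lip},
$$
|a_w(z)-p_w(z)|=|a_w(z)||1-q_w(z)|\lesssim(u/\delta)^s(\delta/t)^{1/2}=m^{1/2}(u/\delta)^{s-1/2}.\qedhere
$$
\end{proof}

The next result is the main step of the paper.

\begin{theorem}\label{division}
Let $f$ be a column with $\|f\|_M\le1$, and let $b$ be as in Proposition \ref{rep}. Then
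$$
h(z):=\int b(w)p_w(z)\,d\tau(w)
$$
has the following properties:
\begin{enumerate}
\item[(i)] $\|f(z)-h(z)-f(y)\|\lesssim_Tb^*(v(z))$ whenever $\omega(v(z),y)\ge1/T$;
\item[(ii)] $h$ is a column and $\|h\|_M\lesssim1$;
\item[(iii)] the entries of $h$ belong to $\cM_I$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{point}(i), the integral converges locally uniformly. Put $v=v(z)$. From \eqref{v} we get $\delta(v,w)\lesssim\delta+t$, and so
$$
\omega(v,w)^{-1}\lesssim\frac{(\delta+t)^2}{tu}\lesssim m^{-1}(\delta/u)^2 .
$$
Consequently, $\|b(w)\|\lesssim b^*(v)\,m^{-1/4}(\delta/u)^{1/2}$. Using Proposition \ref{rep}(i), Lemma \ref{point}(iii), and \eqref{layer}, we obtain
$$
\|f(z)-h(z)-f(y)\|\lesssim_Tb^*(v)\int m^{1/4}(u/\delta)^{n+3/2}d\tau(w)\lesssim b^*(v)\int_0^\infty m^{1/4}\frac{du}u=8\,b^*(v).
$$
This is (i). Taking $y=v$, we see that $\|h\|_\infty\lesssim1$.

Next, Lemma \ref{point}(i), the Cauchy--Schwarz inequality, and $\ell(z)\le4u/\omega(z,w)$ give
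\begin{equation}\label{carl}
\ell(z)^{2N+1}\|R^Nh(z)\|^2\lesssim\ell(z)\int\|b(w)\|^2\omega(z,w)^{n+4}d\tau(w)\lesssim\int\omega(z,w)^{n+3}d\mu_b(w).
\end{equation}
Lemmas \ref{stable} and \ref{crit}(ii) now prove (ii).

Finally, let $h^{(\rho)}$ be the integral over $|w|\le\rho$, where $\rho<1$. Its entries are Bochner integrals of elements of $\cM_I$. Apply \eqref{carl} with $b$ restricted to $|w|>\rho$, and integrate. By \eqref{norm},
$$
\|h-h^{(\rho)}\|^2_{H^2_n\otimes\cE}\lesssim\left(\int_{|w|>\rho}u^{s-D}d\tau\right)^2+\mu_b\{|w|>\rho\}.
$$
This tends to zero as $\rho\to1$, because Carleson measures are finite. Hence (iii) holds.
\end{proof}

\begin{proposition}\label{bumps}
Let $X$ be a thin set such that $t(x)\le10\,\ell(x)$ for $x\in X$. There is a column $G$, with entries in $\cM_I$, such that
\begin{enumerate}
\item[(i)] $\|G(z)\|\gtrsim1$ whenever $v(z)\in X$ and $d(z)\ge36\kappa\,\ell(z)$;
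\item[(ii)] $\|G\|_M\lesssim1$, with a bound depending also on the thinness constants of $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $z$ satisfy $d(z)\ge36\kappa\,\ell(z)$, so that $d(z)\ge18\kappa t$. For a number $0<\theta\le1/4$ to be chosen, put
$$
y:=\sqrt{1-\theta t}\;z,\qquad U_z:=\{w\in\CC^n:\ \varrho(y,w)<\theta^2t\}.
$$
Then $\theta t\le\ell(y)\le2t$ and $\varrho(z,y)\le2\theta t$. For $w\in U_z$, it follows that
$$
\theta t/2\le u\le3t,\qquad\varrho(z,w)\le9\theta t,\qquad d(w)\ge6\kappa t-9\theta t.
$$
If $\theta\le\kappa/3$, then $d(w)\ge3\kappa t\ge\kappa u$. Thus $U_z\subset\Omega$, and $\|z-w\|_w$ is at most an absolute constant times $(\theta/\kappa)^{1/2}$. By \eqref{lip}, we can fix $\theta$, independently of $z$, so that $|q_w(z)|\ge1/2$ for $w\in U_z$.

On $U_z$ we have $u\asymp t\asymp\delta$. Hence $|p_w(z)|\gtrsim1$ and $\omega(v(z),w)>1/T_1$, where $T_1$ is independent of $z$. The volume of $U_z$ is at least a constant times $t^{n+1}$, so $\tau(U_z)\gtrsim1$.

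Now let $\Sigma:=\Omega\cap X_{T_1}$, and define
$$
G(z):=\bigl(p_w(z)\bigr)_{w\in\Sigma}\in L^2(\Sigma,\tau).
$$
If $z$ is as in (i), then $U_z\subset\Sigma$, which proves (i).

To prove (ii), let $z\in\BB_n$ and $w\in\Sigma$, and choose $x\in X$ with $\omega(w,x)>1/T_1$. By \eqref{quasi} and \eqref{compare},
$$
t(z)\lesssim\delta(z,x)+t(x)\lesssim\delta+u\lesssim\delta .
$$
So Lemma \ref{point}(ii) applies, and \eqref{layer} shows that $\|G\|_\infty\lesssim1$. Moreover, by Lemma \ref{point}(i),
$$
\ell(z)^{2N+1}\|R^NG(z)\|^2\lesssim\int_\Sigma\omega(z,w)^{n+3}\,\ell(w)\,d\tau(w).
$$
Since $X$ is thin, Lemmas \ref{stable} and \ref{crit}(ii) give (ii).

If we use an orthonormal basis of $L^2(\Sigma,\tau)$ consisting of functions with compact support in $\BB_n$, then the entries of $G$ are Bochner integrals of the $p_w$. Thus they belong to $\cM_I$.
\end{proof}

\section*{Part II. Corona theorems and applications}

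\section{Constrained corona theorem}

We now prove a corona theorem for an arbitrary polynomial ideal. We use the theorem of Costea, Sawyer, and Wick in the following form.

\begin{theorem}[\cite{CSW}]\label{csw}
For each $\eta>0$ there is $C(n,\eta)$ such that, if $F$ is a column with $\|F\|_M\le1$ and $\|F(z)\|\ge\eta$ on $\BB_n$, then $\sum_jF_j\Psi_j=1$ for some column $\Psi$ with $\|\Psi\|_M\le C(n,\eta)$.
\end{theorem}

Here infinitely many entries are allowed. In \cite{CSW}, the equation $\sum F_jh_j=h$ is solved in $H^2_n$, with bounds, for every $h\in H^2_n$. The row $(F_1,F_2,\ldots)$ is a contractive multiplier \cite{Ha}, and the Toeplitz corona theorem (\cite{BTV}; see also \cite[Section 3]{Po}) produces $\Psi$.

For $T\ge1$, define the {\it exceptional set}
$$
E_T:=\{w\in\BB_n:\ t(w)\le10\,\ell(w),\ \text{ and }\ \omega(w,y)<1/T\ \text{ for all }y\in V\}.
$$
It consists of the points which are close to $Z$ on their own scale, but hyperbolically far from $V$.

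\begin{theorem}\label{general}
Let $I$ be a proper polynomial ideal, let $T\ge1$ and $0<\eta\le1$, and let $X_0$ be a thin set. If $f$ is a column such that
$$
\|f\|_M\le1\quad\text{ and }\quad\|f(y)\|\ge\eta\ \text{ for all }y\in V\cup(E_T\setminus X_0),
$$
then there is a column $g$ with $1-\sum_jf_jg_j\in\cM_I$. The norm of $g$ is bounded in terms of $n$, $\deg Z$, $\nu$, $\eta$, $T$, and the thinness constants of $X_0$.
\end{theorem}

\begin{proof}
Choose $\kappa$ so that $\kappa_0:=36\kappa=(\eta/8)^2$, and let $b$ and $h$ be as in Theorem \ref{division}. Choose $\epsilon>0$ so that the constant in Theorem \ref{division}(i), multiplied by $\epsilon$, is at most $\eta/2$. By Proposition \ref{rep}, the set
$$
X:=\bigl(X_0\cup\{b^*>\epsilon\}\bigr)\cap\{t\le10\,\ell\}
$$
is thin. Let $G$ be the column that Proposition \ref{bumps} associates with $X$. We claim that the column $F:=f\oplus h\oplus G$ is bounded below on $\BB_n$. Fix $z$ and put $v=v(z)$.

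{\it Case 1: $d(z)<\kappa_0\ell(z)$.} Take $x\in Z$ with $\varrho(z,x)<\kappa_0\ell(z)$. Then
$$
1-|x|^2\ge(1-2\kappa_0)\ell(z),\qquad|1-\ip zx|\le(1+\kappa_0)\ell(z).
$$
Thus $x\in V$ and $\omega(z,x)\ge1-4\kappa_0$. By Schwarz's lemma,
$$
\|f(z)-f(x)\|\le2|\varphi_z(x)|\le4\kappa_0^{1/2}=\eta/2 .
$$
Hence $\|f(z)\|\ge\eta/2$.

{\it Case 2: $v\notin X$.} By \eqref{v}, $t(v)\le10\,\ell(v)$, so $v\notin X_0$ and $b^*(v)\le\epsilon$. There is a point $y$ with $\omega(v,y)\ge1/T$ and $\|f(y)\|\ge\eta$. Indeed, take $y=v$ if $v\in E_T$, and a suitable $y\in V$ otherwise. Theorem \ref{division}(i) gives $\|f(z)-h(z)\|\ge\eta/2$.

{\it Case 3: $d(z)\ge\kappa_0\ell(z)$ and $v\in X$.} Then $\|G(z)\|\gtrsim1$ by Proposition \ref{bumps}.

This proves the claim. Applying Theorem \ref{csw} to a multiple of $F$, we find a column $g\oplus g'\oplus g''$, of controlled norm, such that
$$
1-\sum_jf_jg_j=\sum_jh_jg'_j+\sum_jG_jg''_j .
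$$
The series converge in $H^2_n$, since the rows $(h_j)$ and $(G_j)$ are bounded multipliers. The space $\cM_I$ is invariant under all multipliers, so each term on the right belongs to $\cM_I$. Therefore the left side does too.
\end{proof}

\begin{corollary}\label{dense}
If $E_T$ is thin for some $T$, then the conclusion of the Main Theorem holds for $I$. In particular, $V$ is dense in the maximal ideal space of $W_I^\infty$.
\end{corollary}

\begin{proof}
Take $X_0=E_T$ in Theorem \ref{general}. If a character $\chi$ were outside the closure of $V$, there would be $f_1,\ldots,f_k\in W_n^\infty$ with $\chi(f_j(B))=0$ and $\inf_V\sum|f_j|^2>0$. A multiplier in $\cM_I$ maps $H^2_n$ into $\cM_I$, so its compression to $\cN_I$ is zero. We would then get $\sum f_j(B)g_j(B)=1$, and applying $\chi$ gives a contradiction.
\end{proof}

\section{Cones, transversal varieties, and curves}

In this section we finish the proof of the Main Theorem by estimating the exceptional set. We begin with case (a).

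\begin{proposition}\label{cone}
If $I$ is homogeneous, then $E_{10}=\emptyset$.
\end{proposition}

\begin{proof}
Let $t(w)\le10\,\ell(w)$. If $\ell(w)\ge1/10$, then $0\in V$ and $\omega(w,0)\ge1/10$. Otherwise $d(w)\le9\,\ell(w)$, and a point $y\in Z$ nearest to $w$ in the Euclidean metric satisfies $|w-y|^2\le9\,\ell(w)$. Since $\CC y\subset Z$, we have $\ip{w-y}y=0$. Hence
$$
\ell(y)=\delta(w,y)=\ell(w)+|w-y|^2 .
$$
So $y\in V$ and $\omega(w,y)=\ell(w)/\ell(y)\ge1/10$.
\end{proof}

With $T=10$ and $X_0=\emptyset$, the bound in Theorem \ref{general} depends only on $n$, $\eta$, $\deg Z$, and $\nu$. For a radical ideal we may take $\nu=1$, which gives the last assertion of the Main Theorem.

For a general ideal, exceptional points occur only where $Z$ is nearly tangent to the sphere.

\begin{lemma}\label{descent}
There is an absolute constant $T_0$ with the following property. If $w\in E_{T_0}$ and $\ell:=\ell(w)\le50^{-2}$, then there is $x\in Z$ such that
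$$
\varrho(w,x)\lesssim\ell\quad\text{ and }\quad|\ip ex|\lesssim\ell^{1/2}
$$
for every unit vector $e$ tangent at $x$ to a complex submanifold of $Z$. The constants are absolute.
\end{lemma}

\begin{proof}
Put $p:=(1-50\ell)w$, so that $\ell(p)\ge50\ell$. Let $x$ minimize over $Z$ the function
$$
\Phi(x):=|x-p|^2+\frac{|\ip{x-p}p|^2}{50^2\ell}.
$$
There is $x_0\in Z$ with $\varrho(w,x_0)\le9\ell$. It satisfies $|x_0-p|\le4\ell^{1/2}$ and $|\ip{x_0-p}p|\le59\ell$. Hence $\Phi(x)\le\Phi(x_0)\le18\ell$. This gives $\varrho(p,x)\lesssim\ell$, and then $\varrho(w,x)\lesssim\ell$.

If $|\ip{x-p}p|\le15\ell$, then $1-|x|^2\ge50\ell-30\ell-18\ell=2\ell$. In that case $x\in V$ and $\omega(w,x)\ge1/T_0$ for an absolute $T_0$, which is excluded. So $|\ip{x-p}p|>15\ell$. At the minimum,
$$
\ip e{x-p}+\frac{\ip ep\,\overline{\ip{x-p}p}}{50^2\ell}=0
$$
for every tangent vector $e$. Therefore $|\ip ep|\lesssim|x-p|\lesssim\ell^{1/2}$, and the same bound holds for $\ip ex$.
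\end{proof}

\begin{corollary}\label{trans}
If $Z$ is transversal, then $E_{T_0}$ is relatively compact in $\BB_n$, hence thin.
\end{corollary}

\begin{proof}
If $\ell(w)$ is small enough, the point $x$ of Lemma \ref{descent} violates transversality.
\end{proof}

This settles case (b). It covers all weighted homogeneous varieties with positive weights, as one sees from the orbits of the $\CC^*$-action. It also covers $\rho^{-1}Z$, for any algebraic set $Z$ and all but finitely many $\rho>0$. To see this, take a finite Whitney stratification of $Z$ by complex algebraic strata. The function $|x|^2$ has finitely many critical values on the strata. At any other value, Whitney's condition (a) and compactness provide the constant $c$.

It remains to treat case (c).

\begin{proposition}\label{curve}
If $\dim Z\le1$, then $E_{T_0}$ is thin.
\end{proposition}

\begin{proof}
Constants may now depend on $Z$. We use a standard consequence of Crofton's formula \cite{YC}. In a semialgebraic family of sets of dimension at most one, the intersection of a member with a ball of radius $\rho$ has boundedly many components, and its length is at most a constant times $\rho$.

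Let $S$ be the finite set of singular and isolated points of $Z$. For $x\in Z\setminus S$, put $\alpha(x):=|\ip{e_x}x|$, where $e_x$ is a unit tangent vector. The function $\alpha^2$ is real analytic, and it is unbounded on each irreducible curve in $Z$. So the sets
$$
\Gamma_a:=\{x\in Z\setminus S:\ \alpha(x)=a\}\cup S,\qquad a>0,
$$
form a semialgebraic family of dimension at most one. Call a path $\gamma$ in $Z$ {\it $a$-flat} if $\alpha\le a$ on $\gamma\setminus S$. Parametrized by arc length, such a path satisfies $|\ip{\gamma'}\gamma|\le a$ almost everywhere. Integrating, we find that
\begin{equation}\label{flat}
\varrho(x,x')\lesssim a^2\quad\text{ if $x$ and $x'$ are joined by an $a$-flat path of length }\lesssim a.
\end{equation}

We claim that each $x_0\in Z\setminus S$ with $\alpha(x_0)\le a$ is joined to $\Gamma_a$ by an $a$-flat path of length $\lesssim a$. Let $Y$ be the irreducible component through $x_0$, and let $\lambda(x):=\ip{x-x_0}{x_0}$. If $\lambda$ vanishes on $Y$, replace it by any affine function which vanishes at $x_0$ and is not constant on $Y$. Let $\Gamma$ be the connected component through $x_0$ of $\{x\in Y:\lambda(x)\in[0,\infty)\}$. It is unbounded: otherwise $\lambda$ would have a maximum on $\Gamma$, whereas on each local branch of $Y$ the function $\lambda$ is a power of a local coordinate plus a constant. For either choice of $\lambda$,
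$$
|x|^2-|x_0|^2\ge|x-x_0|^2,\qquad x\in\Gamma.
$$
Given $\rho>0$, there is an arc in $\Gamma$, of length at most $C_1\rho$, from $x_0$ to the sphere $|x-x_0|=\rho$. If it is $a$-flat, then $\rho^2\le2aC_1\rho$. So it is not $a$-flat when $\rho=3C_1a$, and its initial part, up to the first point of $\Gamma_a$, is the required path.

Fix $T>1$, and let constants depend on $T$ as well. For $z\in\BB_n$ and dyadic numbers $l\le2L$, put
$$
A(z,l,L):=\{w\in(E_{T_0})_T:\ l\le\ell(w)\le2l,\ \delta(z,w)\le L\}.
$$
We show that
\begin{equation}\label{count}
\tau(A(z,l,L))\lesssim(L/l)^{1/2}.
\end{equation}
We may assume that $l$ is small. Let $a$ be a large enough constant multiple of $l^{1/2}$. By Lemma \ref{descent}, the claim, \eqref{flat}, and \eqref{quasi}, each $w\in A(z,l,L)$ satisfies $\varrho(w,x)\lesssim l$ for some $x\in\Gamma_a$, and then $|x-z|\lesssim L^{1/2}$. The part of $\Gamma_a$ within this distance of $z$ is covered by $\lesssim(L/l)^{1/2}$ paths in $\Gamma_a$ of length at most $a$. These paths are $a$-flat. By \eqref{flat}, the points $w$ belonging to one path form a set of bounded hyperbolic diameter. This proves \eqref{count}.

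Let $\mu$ be the restriction of $\ell\,d\tau$ to $(E_{T_0})_T$. Summing over dyadic $L$ and $l$, we obtain
$$
\int|k_w(z)|\,\ell(w)^{-1/4}d\mu(w)\lesssim\sum_{L\ge\ell(z)/2}\ \sum_{l\le2L}L^{-1}\,l^{3/4}(L/l)^{1/2}\lesssim\ell(z)^{-1/4}.
$$
By Schur's test, the integral operator with kernel $k_w(z)$ is bounded on $L^2(\mu)$. This operator is $JJ^*$, where $J$ is the embedding of $H^2_n$ in $L^2(\mu)$. So $\mu$ is a Carleson measure.
\end{proof}

The Main Theorem now follows from Corollary \ref{dense}, together with Proposition \ref{cone}, Corollary \ref{trans}, and Proposition \ref{curve}.

\section{Joint spectrum and spectral radius}

We return to the unitary invariants of \cite{Po}. For a commuting tuple $A=(A_1,\ldots,A_k)$, let $\sigma_r(A)$ be the right spectrum and $\sigma_T(A)$ the Taylor spectrum. The joint spectral radius is
$$
r(A):=\lim_{m\to\infty}\Bigl\|\sum_{|\alpha|=m}A_\alpha A_\alpha^*\Bigr\|^{1/2m},
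$$
where $\alpha$ runs over the words of length $m$ in $k$ letters. By \cite{MS}, $r(A)$ is the largest Euclidean norm of a point of $\sigma_T(A)$. For $f=(f_1,\ldots,f_k)$ with $f_j\in W_n^\infty$, we denote by $\sigma(f(B))$ the joint spectrum of $f(B)$ in the algebra $W_I^\infty$.

\begin{theorem}\label{spec}
Let $I$ satisfy one of the hypotheses of the Main Theorem, and let $V\neq\emptyset$. Then, for each $f=(f_1,\ldots,f_k)$ with $f_j\in W_n^\infty$, the following hold:
\begin{enumerate}
\item[(i)] $\sigma_r(f(B))=\sigma_T(f(B))=\sigma(f(B))=\overline{f(V)}$;
\item[(ii)] $r(f(B))=\sup_{\lambda\in V}\|f(\lambda)\|$;
\item[(iii)] if $A=(A_1,\ldots,A_n)$ is a commuting $C_0$-row contraction such that $p(A)=0$ for all $p\in I$, then
$$
\sigma_T(f(A))\subset\overline{f(V)}\quad\text{ and }\quad r(f(A))\le\sup_{\lambda\in V}\|f(\lambda)\|.
$$
\end{enumerate}
\end{theorem}

\begin{proof}
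If $\lambda\in V$, then $k_\lambda\in\cN_I$ and $f_j(B)^*k_\lambda=\overline{f_j(\lambda)}k_\lambda$. Hence
$$
\overline{f(V)}\subset\sigma_r(f(B))\subset\sigma_T(f(B))\subset\sigma(f(B)).
$$
The Main Theorem shows that $\sigma(f(B))\subset\overline{f(V)}$. This proves (i) and (ii). For $A$ as in (iii), the map $f(B)\mapsto f(A)$ is a unital homomorphism on $W_I^\infty$ (\cite{AP}, \cite[Section 6]{Po}). Thus $\sigma_T(f(A))\subset\sigma(f(B))$, and (iii) follows.
\end{proof}

Part (iii) turns the constrained von Neumann inequality for the joint spectral radius into a bound by scalar values, and by (ii) this bound is attained. We close with two examples.

\begin{example}
The Main Theorem does not extend to all polynomial ideals if $n\ge4$. For $n=4$, let $p:=16z_1z_2z_3z_4$. We use the fact that $1-p$ is not cyclic (see \cite{APRSS}). Indeed,
$$
\|p^m\|^2=\frac{256^m(m!)^4}{(4m)!}\asymp(m+1)^{3/2},
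$$
so $\xi:=\sum_mp^m/\|p^m\|^2$ belongs to $H^2_4$, and it is orthogonal to $(1-p)z^\alpha$ for every $\alpha$.

Let $I$ be generated by $z_1(1-p)$, and let $f:=1-p$. Since $|p|<1$ on the ball, $V=\{z\in\BB_4:z_1=0\}$, and $f=1$ on $V$. However, $\xi\in\cN_I$ and $f(B)^*\xi=0$, so $f(B)$ is not invertible. For $n>4$, adjoin $z_5,\ldots,z_n$ to $I$.
\end{example}

\begin{example}
In the homogeneous case, the constant must depend on the degree. Let $I$ be generated by $z_2^m-2^{-m}z_1^m$, and let $f:=(z_2,\,z_1-\frac12)$. On $V$ we have $|z_2|=|z_1|/2$, so $\|f\|$ is bounded below there, uniformly in $m$.

Suppose that $f_1g_1+f_2g_2=1$ on $V$. The function $\zeta\mapsto1-\zeta g_1(\frac12,\zeta)$ is holomorphic for $|\zeta|<\sqrt3/2$, equals $1$ at the origin, and has $m$ zeros of modulus $1/4$. By Jensen's inequality, $1+\|g_1\|_\infty\ge(2\sqrt3)^m$.
\end{example}

\begin{thebibliography}{99}

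\bibitem{AHMR} A.~Aleman, M.~Hartz, J.~E.~McCarthy, and S.~Richter, The Smirnov class for spaces with the complete Pick property, {\it J. London Math. Soc.} {\bf 96} (2017), 228--242.

\bibitem{APRSS} A.~Aleman, K.-M.~Perfekt, S.~Richter, C.~Sundberg, and J.~Sunkes, Cyclicity in the Drury--Arveson space and other weighted Besov spaces, {\it Trans. Amer. Math. Soc.} {\bf 377} (2024), 1273--1298.

\bibitem{APV} D.~Alpay, M.~Putinar, and V.~Vinnikov, A Hilbert space approach to bounded analytic extension in the ball, {\it Commun. Pure Appl. Anal.} {\bf 2} (2003), 139--145.

\bibitem{ARS} N.~Arcozzi, R.~Rochberg, and E.~Sawyer, Carleson measures for the Drury--Arveson Hardy space and other Besov--Sobolev spaces on complex balls, {\it Adv. Math.} {\bf 218} (2008), 1107--1180.

\bibitem{AP} A.~Arias and G.~Popescu, Noncommutative interpolation and Poisson transforms, {\it Israel J. Math.} {\bf 115} (2000), 205--234.

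\bibitem{Arv} W.~Arveson, Subalgebras of $C^*$-algebras III: Multivariable operator theory, {\it Acta Math.} {\bf 181} (1998), 159--228.

\bibitem{BTV} J.~A.~Ball, T.~T.~Trent, and V.~Vinnikov, Interpolation and commutant lifting for multipliers on reproducing kernel Hilbert spaces, {\it Oper. Theory Adv. Appl.} {\bf 122} (2001), 89--138.

\bibitem{Ca} L.~Carleson, Interpolations by bounded analytic functions and the corona problem, {\it Ann. of Math.} {\bf 76} (1962), 547--559.

\bibitem{CSW} \c S.~Costea, E.~T.~Sawyer, and B.~D.~Wick, The corona theorem for the Drury--Arveson Hardy space and other holomorphic Besov--Sobolev spaces on the unit ball in $\CC^n$, {\it Anal. PDE} {\bf 4} (2011), 499--550.

\bibitem{DRS} K.~R.~Davidson, C.~Ramsey, and O.~M.~Shalit, Operator algebras for analytic varieties, {\it Trans. Amer. Math. Soc.} {\bf 367} (2015), 1121--1150.

\bibitem{DFT} L.~Ding, X.~Fang, and X.~Tang, Essential normality and Schatten estimates for polynomial submodules of the Drury--Arveson shift, preprint, arXiv:2612.05981.

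\bibitem{GKZ} I.~M.~Gelfand, M.~M.~Kapranov, and A.~V.~Zelevinsky, {\it Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, Boston, 1994.

\bibitem{GMN} P.~Gorkin, R.~Mortini, and N.~Nikolski, Norm controlled inversions and a corona theorem for $H^\infty$-quotient algebras, {\it J. Funct. Anal.} {\bf 255} (2008), 854--876.

\bibitem{Ha} M.~Hartz, Every complete Pick space satisfies the column-row property, {\it Acta Math.} {\bf 231} (2023), 345--386.

\bibitem{Ho} K.~Hoffman, Bounded analytic functions and Gleason parts, {\it Ann. of Math.} {\bf 86} (1967), 74--111.

\bibitem{JKS} S.~Ji, J.~Koll\'ar, and B.~Shiffman, A global \L ojasiewicz inequality for algebraic varieties, {\it Trans. Amer. Math. Soc.} {\bf 329} (1992), 813--818.

\bibitem{KMS} M.~Kerr, J.~E.~McCarthy, and O.~M.~Shalit, On the isomorphism question for complete Pick multiplier algebras, {\it Integral Equations Operator Theory} {\bf 76} (2013), 39--53.

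\bibitem{MS} V.~M\"uller and A.~So\l tysiak, Spectral radius formula for commuting Hilbert space operators, {\it Studia Math.} {\bf 103} (1992), 329--333.

\bibitem{OF} J.~M.~Ortega and J.~F\`abrega, Pointwise multipliers and decomposition theorems in analytic Besov spaces, {\it Math. Z.} {\bf 235} (2000), 53--81.

\bibitem{PWY} W.~Pan, Z.~Wang, and J.~Yu, Two-generator corona counterexamples on products of domains with $C^2$ boundary, preprint, arXiv:2612.51175.

\bibitem{Po} G.~Popescu, Unitary invariants in multivariable operator theory, {\it Mem. Amer. Math. Soc.} {\bf 200} (2009), no.~941. Section numbers refer to arXiv:math/0410492.

\bibitem{Ru} W.~Rudin, {\it Function theory in the unit ball of $\CC^n$}, Springer, New York, 1980.

\bibitem{YC} Y.~Yomdin and G.~Comte, {\it Tame geometry with application in smooth analysis}, Lecture Notes in Math. {\bf 1834}, Springer, Berlin, 2004.

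\end{thebibliography}

\end{document}
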